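\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\n}{\mathbf n}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\LL}{\mathcal L}
\newcommand{\D}{\mathcal D}
\newcommand{\ini}{{\rm in}}

\title{Derivation of the cardiac bidomain equations for general ionic models and non-periodic tissue via uniform homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We study the cell-level model of cardiac tissue, in which electrostatic equations inside and outside the cells are coupled through a membrane carrying a system of ordinary differential equations. Its homogenization to the bidomain equations is known for periodic tissue, in mean-square norms, under global conditions on the ionic current. We prove convergence in the maximum norm for every locally Lipschitz ionic model, on every time interval on which the bidomain solution exists. The tissue need not be periodic, and the conductivities are only measurable. The problem has no maximum principle. The proof rests on a smoothing estimate from $L^p$ to $L^\infty$, for any $p>2$, which is uniform in the cell size. Combining it with growth and monotonicity properties that hold along the solutions, we obtain uniform bounds and convergence on arbitrary time intervals for the Hodgkin--Huxley and Luo--Rudy kinetics, and for the Neu--Krassowska electroporation model without cut-off.
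\end{abstract}

\section{Introduction}

Our aim is to derive the bidomain equations of cardiac electrophysiology from the cell-level model, for the membrane kinetics used in practice and for tissue without periodic structure. We show that the potentials and the membrane variables converge uniformly in space and time. The main contribution is a maximum-norm estimate for the membrane potential that does not depend on the cell size $\ve$.

Heart muscle consists of two interpenetrating conductors, the intracellular and the extracellular space, separated by an excitable membrane. The ionic current through the membrane depends on the voltage, on gating variables and on ion concentrations. Already in the Hodgkin--Huxley model \cite{HH} the gating rates grow exponentially with the voltage. Cardiac models such as \cite{LR,TNNP} also contain logarithms of concentrations, and are defined only on an open set of states. To pass to the limit in such a model, one must know that no part of the membrane, however small, leaves the admissible range.

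The bidomain equations were obtained by formal expansion in \cite{NK93}. A variational theory for both scales was developed in \cite{CFS}, and the limit was justified for FitzHugh--Nagumo kinetics in \cite{PSC}. Proofs by two-scale convergence and unfolding are given in \cite{AABG,GK}, and extensions to further microstructures in \cite{AAT,BBST1,BBST2}. The results closest to ours are \cite{CI,BMST}, which treat classes of physiological currents under global structure and growth assumptions. All these works concern periodic tissue and convergence in norms of $L^2$ type. We refer also to \cite{PRR} for random bundles of axons and to \cite{OV} for a discrete network model.

Bounded solutions are known at each scale separately. For a fixed cell geometry they were constructed in \cite{V06,MM}. For the bidomain equations we refer to \cite{V09}, and to \cite{GiK} for an $L^\infty$ resolvent estimate with smooth coefficients. To our knowledge, no bound uniform in $\ve$ has been available. The obstacle is that the nonlocal operator governing the membrane potential does not, in general, satisfy a maximum principle.

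Our starting point is the treatment of an electropermeabilization model by Geb\"ack, Motschan Ulander and Pettersson \cite{GMP}. They reduce the problem to an evolution equation on the membrane by a Dirichlet-to-Neumann operator. They then estimate the nonlinearity, which is neither monotone nor Lipschitz, only \emph{along the solutions}, where the ordinary differential equation confines the internal variable. Their limit passage uses a cut-off, which they observe could be removed by a uniform $L^\infty$ bound. We apply this scheme to a different problem. Their membrane law carries the factor $\ve^{-1}$, ours carries $\ve$, and we make no claim about their scaling.

The new step is to work in spaces with the weight $|x-x_0|^{-2\delta}$, where $\delta$ is small. Such weights are classical for elliptic systems \cite{Ko} and have the same effect as hole filling \cite{Wi}. Here they serve two purposes. They bound the membrane current in a Morrey space, after which De Giorgi's method applies. They also preserve any pointwise monotonicity of the ionic current. This yields the following results.
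\begin{itemize}
\item For every locally Lipschitz ionic model, the cell-level solutions exist and converge uniformly as long as the bidomain solution exists (Theorem \ref{th:main}). On the geometry we assume only an extension property and bounds on the volumes and the membrane area.
\item If the current has linear growth, or is monotone, along the solutions, then both problems are solvable on every time interval with bounds independent of $\ve$ (Theorem \ref{th:global}). The second case includes the electroporation model of \cite{NK99}, which was analysed with a cut-off in \cite{AWZ}.
\end{itemize}

Section \ref{sec:model} describes the model, states the results and reduces the problem to the membrane. Section \ref{sec:formal} explains formally the form of the limit and why $L^2$ smoothing is insufficient. Section \ref{sec:hom} contains the uniform estimates and the proof of Theorem \ref{th:main}, and Section \ref{sec:global} the proof of Theorem \ref{th:global}. The De Giorgi iteration is carried out in the appendix.

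\section{Cell-level model}\label{sec:model}

\subsection{Dimensional analysis}

On the membrane, the normal current density equals $C_m\partial_t v+I_{\rm ion}$, where $v$ is the jump of the potential and $C_m$ is the capacitance. Let $\Sigma_0$, $T_0$ and $l_0$ be a typical conductivity, time and cell diameter. We measure lengths in units of $L_0=(\Sigma_0T_0l_0/C_m)^{1/2}$ and ionic currents in units of the capacitive current. The membrane current then appears with the factor
\[
\frac{C_mL_0}{\Sigma_0T_0}=\frac{l_0}{L_0}=:\ve .
\]
For $C_m=10^{-2}$ F/m$^2$, $\Sigma_0=0.2$ S/m, $T_0=1$ ms and $l_0=20\,\mu$m, we find $\ve\approx0.03$.

\subsection{Problem statement and homogenization result}

Let $\Omega=\Omega_i\subset\Omega_e\subset\R^3$ be bounded Lipschitz domains. The first is the heart. The second is the heart together with a surrounding conductor, and may equal $\Omega$. For $\ve$ in a sequence in $(0,1]$ tending to zero, the intra- and extracellular spaces are disjoint Lipschitz domains $\Omega_j^\ve\subset\Omega_j$, $j=i,e$. The membrane and its measure are
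\[
\Gamma_\ve=\partial\Omega_i^\ve\cap\partial\Omega_e^\ve,\qquad \dd\mu_\ve=\ve\,\dd S|_{\Gamma_\ve}.
\]
Let $\n$ be the exterior normal to $\Omega_i^\ve$, and write $[u]=u_i-u_e$ for a pair $u=(u_i,u_e)$. Fix an arbitrary $T>0$. The potentials $u^\ve$, their jump $v_\ve=[u^\ve]$ and the vector $w_\ve$ of membrane variables satisfy
\begin{equation}\label{eq:micro}
\begin{aligned}
&-{\rm div}(\sigma_j^\ve\nabla u_j^\ve)=s_j^\ve&&\text{in }\Omega_j^\ve,\\
&-\sigma_i^\ve\nabla u_i^\ve\cdot\n=-\sigma_e^\ve\nabla u_e^\ve\cdot\n=\ve\big(\partial_tv_\ve+I(v_\ve,w_\ve)\big)&&\text{on }\Gamma_\ve,\\
&\partial_tw_\ve=G(v_\ve,w_\ve)&&\text{on }\Gamma_\ve,\\
&v_\ve(0)=v_\ve^\ini,\quad w_\ve(0)=w_\ve^\ini&&\text{on }\Gamma_\ve,
\end{aligned}
\end{equation}
with no flux through $\partial\Omega_j^\ve\setminus\Gamma_\ve$. As in \cite{GK}, gap junctions are represented by the inhomogeneity of $\sigma_i^\ve$.

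We set $\V_\ve=H^1(\Omega_i^\ve)\times H^1(\Omega_e^\ve)$ and
\[
a_j^\ve(u_j,\phi_j)=\int_{\Omega_j^\ve}\sigma_j^\ve\nabla u_j\cdot\nabla\overline{\phi_j}\,\dd x,\qquad
a_\ve=a_i^\ve+a_e^\ve,\qquad
\langle s,\phi\rangle=\sum_j\int_{\Omega_j^\ve}s_j\overline{\phi_j}\,\dd x.
\]
Functions are real, except in the resolvent problem. A pair $u$ is \emph{normalized} if $\int u_e\,\dd\mu_\ve=0$. The norm of $L^p(\mu_\ve)$ is denoted by $\|\cdot\|_p$. For a pair we write $\|u\|_\infty=\max_j\|u_j\|_{L^\infty(\Omega_j^\ve)}$. The first two lines of \eqref{eq:micro} mean that
\begin{equation}\label{eq:weak}
\int\big(\partial_tv_\ve+I(v_\ve,w_\ve)\big)[\phi]\,\dd\mu_\ve+a_\ve(u^\ve,\phi)=\langle s^\ve,\phi\rangle,\qquad\phi\in\V_\ve .
\end{equation}
Our hypotheses are as follows.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} There are a constant $C_0$ and linear extension operators $P_j^\ve:H^1(\Omega_j^\ve)\to H^1(\Omega_j)$ such that $\|\nabla P_j^\ve\phi\|_{L^2(\Omega_j)}\le C_0\|\nabla\phi\|_{L^2(\Omega_j^\ve)}$. Moreover, $|\Omega_j^\ve|\ge1/C_0$, $\mu_\ve(\Gamma_\ve)\ge1/C_0$, and $\mu_\ve(B_r)\le C_0r^2(r+\ve)$ for every ball $B_r$.

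\item\label{H2} The matrices $\sigma_j^\ve$ are measurable and symmetric, with $0<\underline\sigma\le\sigma_j^\ve\le\overline\sigma$. There are bounded, symmetric, uniformly elliptic matrices $M_j(x)$ such that
\[
\liminf_{\ve\to0}a_j^\ve(\phi_\ve,\phi_\ve)\ge\int_{\Omega_j}M_j\nabla\phi\cdot\nabla\phi\,\dd x\qquad\text{whenever }\phi_\ve\rightharpoonup\phi\text{ in }H^1(\Omega_j).
\]
For each $\phi$, the energies converge to the right-hand side along some such sequence.

\item\label{H3} The set $\mathcal O\subset\R^m$ is open, and $I$ and $G$ are locally Lipschitz on $\R\times\mathcal O$.

\item\label{H4} We have $|s_j^\ve|+|\partial_ts_j^\ve|\le C$ and $\langle s^\ve(t),(1,1)\rangle=0$. The extensions of $s_j^\ve$ by zero converge weakly-$*$ in $L^\infty((0,T)\times\Omega_j)$ to $s_j$. The map $x\mapsto(x,w_\ve^\ini(x))$ takes values in a fixed compact set $\mathcal S\subset\overline\Omega\times\mathcal O$. The images of $\mu_\ve$ under this map converge weakly to a measure $\nu$.
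\end{enumerate}
By \ref{H1}, the first marginal of $\nu$ is $\dd\mu_0=\chi\,\dd x$ with $\chi\in L^\infty(\Omega)$. We extend $\chi$ by zero and write $\nu=\nu_x(\dd\omega)\,\chi(x)\,\dd x$, where the $\nu_x$ are probability measures. For functions on the membranes, $f_\ve\rightharpoonup f$ means that $\|f_\ve\|_\infty\le C$ and that $f_\ve\mu_\ve$ converges weakly to $f\mu_0$. For time-dependent functions we use the measures $\dd t\,\dd\mu_\ve$ in the same way.
\begin{enumerate}[label=(H\arabic*),resume]
\item\label{H5} The initial membrane current is bounded. Precisely, $v_\ve^\ini=[u_\ve^\ini]$ for a normalized pair with
\[
a_\ve(u_\ve^\ini,\phi)+\int J_\ve^\ini[\phi]\,\dd\mu_\ve=\langle s^\ve(0),\phi\rangle,\qquad\phi\in\V_\ve,
\]
and $v_\ve^\ini\rightharpoonup v^\ini$, $J_\ve^\ini\rightharpoonup J^\ini$.
\end{enumerate}

\begin{remark}
For the extension property in periodic geometries we refer to \cite{ACDP,HB}. Assumption \ref{H2} is the homogenization of the two static, uncoupled conductivity problems. It is classical for periodic and stationary ergodic media with the extension property \cite{ZKO}. It holds along a subsequence for any geometry satisfying \ref{H1} whose limiting volume fractions are positive, by the compactness of $\Gamma$-convergence \cite{DM}. The convergences in \ref{H4} and \ref{H5} also hold along a subsequence.
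\end{remark}

\begin{remark}
Tissue at a constant potential, with $s^\ve(0)=0$, satisfies \ref{H5} with $J_\ve^\ini=0$. Channel densities and other parameters that vary along the membrane can be included in $w$, with zero time derivative.
\end{remark}

The macroscopic problem for $u=(u_i,u_e)$, $v=u_i-u_e$ and $W(t,x,\omega)$ is
\begin{equation}\label{eq:macro}
\begin{aligned}
&-{\rm div}(M_i\nabla u_i)=s_i-\chi(\partial_tv+\overline I)&&\text{in }\Omega,\\
&-{\rm div}(M_e\nabla u_e)=s_e+\chi(\partial_tv+\overline I)&&\text{in }\Omega_e,\\
&\overline I(t,x)=\int I\big(v(t,x),W(t,x,\omega)\big)\,\nu_x(\dd\omega),\\
&\partial_tW=G(v,W),\quad W(0,x,\omega)=\omega&&\text{for }(x,\omega)\in\mathcal S,
\end{aligned}
\end{equation}
with $v(0)=v^\ini$ and no flux through $\partial\Omega_j$. If $w_\ve^\ini$ is the restriction of a continuous function, we take its graph as $\mathcal S$. Then $\nu_x$ is a Dirac mass and \eqref{eq:macro} is the usual bidomain system. We regard \eqref{eq:macro} as the case $\ve=0$ of \eqref{eq:weak}, with $\Omega_j^0=\Omega_j$, $\sigma_j^0=M_j$, $\Gamma_0=\Omega$, and $\overline I$ in place of $I$.

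\begin{definition}
A solution consists of a normalized $u^\ve\in C([0,T];\V_\ve)$, with $v_\ve\in H^1(0,T;L^2(\mu_\ve))$, and a function $w_\ve$. They satisfy the initial conditions, \eqref{eq:weak} for almost every $t$, and the ordinary differential equation for almost every $x$. The solution is \emph{bounded} if $(v_\ve,w_\ve)$ takes values in a compact subset of $\R\times\mathcal O$. For $\ve=0$ we require in addition that $v$ and $W$ be continuous on $[0,T]\times\overline\Omega$ and $[0,T]\times\mathcal S$.
\end{definition}

\begin{theorem}\label{th:main}
Assume \ref{H1}--\ref{H5}.
\begin{itemize}
\item[(i)] Problems \eqref{eq:micro} and \eqref{eq:macro} have bounded solutions for small times, and bounded solutions are unique.
\item[(ii)] Suppose that \eqref{eq:macro} has a bounded solution on $[0,T]$. Then so does \eqref{eq:micro} for all small $\ve$, and
\begin{equation}\label{eq:conv}
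\lim_{\ve\to0}\ \max_{0\le t\le T}\Big(\|u^\ve(t)-u(t)\|_\infty+\big\|w_\ve(t)-W(t,\cdot,w_\ve^\ini(\cdot))\big\|_\infty\Big)=0 .
\end{equation}
In particular, $v_\ve-v\to0$ uniformly on $[0,T]\times\Gamma_\ve$.
\item[(iii)] Conversely, let $\mathcal S=\operatorname{supp}\nu$. Suppose that the problems \eqref{eq:micro} have solutions on $[0,T]$ with values in one compact subset of $\R\times\mathcal O$. Then \eqref{eq:macro} has a bounded solution on $[0,T]$.
\end{itemize}
\end{theorem}

The conditions for global existence concern only the response of the ionic model to a prescribed voltage. Let $\xi$ be a continuous function on $[0,t]$, $t\le T$, and let $w$ solve $\dot w=G(\xi,w)$ with an initial value occurring in $\mathcal S$. We write $I_\xi=I(\xi,w)$ and $\xi^*(t)=\max_{[0,t]}|\xi|$. The constants below are independent of $t$, $\xi$ and the initial value.
\begin{enumerate}[label=(H\arabic*),resume]
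\item\label{H6} For each $R$ there is a compact set $K_R\subset\mathcal O$ such that $w$ exists and stays in $K_R$ whenever $|\xi|\le R$.
\item\label{H7} (Linear growth along the solutions.) $|I_\xi|\le C(1+\xi^*)$.
\item\label{H8} (Monotonicity along the solutions.) $I_\xi\operatorname{sign}\xi\ge-C(1+\xi^*)$. Moreover, for some $C_1\ge0$ and all $\xi\in H^1(0,t)$ with $|\xi(0)|\le\sup_\ve\|v_\ve^\ini\|_\infty$,
\[
\int_0^t\big(\dot I_\xi\,\dot\xi+C_1\xi I_\xi\big)\,\dd\tau\ge-C\Big(1+\int_0^t\dot\xi^2\,\dd\tau\Big).
\]
\end{enumerate}

\begin{theorem}\label{th:global}
Assume \ref{H1}--\ref{H6}.
\begin{itemize}
\item[(i)] If \ref{H7} or \ref{H8} holds, then \eqref{eq:micro} and \eqref{eq:macro} have bounded solutions on $[0,T]$. Their values lie in a compact set independent of $\ve$, and \eqref{eq:conv} holds.
\item[(ii)] Let \ref{H7} hold. Replace $v_\ve^\ini$ by $v_\ve^\ini+[\rho_\ve]$, where $\|\rho_\ve\|_{\V_\ve}\le C$ and $\|[\rho_\ve]\|_2\to0$. Then \eqref{eq:micro} has a solution. For any choice of solutions, $\|u^\ve(t)-u(t)\|_\infty\to0$ uniformly on $[t_0,T]$, for every $t_0>0$.
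\end{itemize}
\end{theorem}

Part (ii) admits initial data of finite energy that do not satisfy \ref{H5}, for instance the restriction of $v^\ini$ to $\Gamma_\ve$. The following models satisfy the hypotheses of Theorem \ref{th:global}.

\medskip\noindent
\emph{Hodgkin--Huxley and Luo--Rudy kinetics.} Let $I=\sum_lg_l(v,w)(v-E_l)$. The gating variables start in $[0,1]$ and satisfy $\dot w_k=\alpha_k(v)(1-w_k)-\beta_k(v)w_k$, with locally Lipschitz rates $\alpha_k,\beta_k\ge0$ of arbitrary growth. Hence they stay in $[0,1]$. On this range we assume $0\le g_l\le C$.

The potentials $E_l$ are constant, except possibly for $E_1=b_0-b_1\log c$ with $b_1>0$. Here the calcium concentration $c>0$ solves
\[
\dot c=-k_1g_1\,(v-E_1)+k_2(c_0-c),\qquad k_1,k_2,c_0>0 .
\]
If $|v|\le R$, then $\dot c\le0$ for $\log c\ge C(1+R)$, and $\dot c\ge0$ for $\log c\le-C(1+R)$. Thus $|\log c|\le C(1+R)$, and \ref{H6}, \ref{H7} hold. This covers \cite{HH}, and also \cite{LR} once its piecewise formulas are joined in a Lipschitz manner. A class of this type is studied in \cite{V06,V09}.

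\medskip\noindent
\emph{Neu--Krassowska electroporation.} Let $I=(g_0+g_1N)v$ and $\dot N=\alpha e^{v^2}-\beta Ne^{(1-q)v^2}$, with positive constants, $q\ge1$ and $N(0)\ge0$. Then $N\ge0$, $vI\ge g_1Nv^2$, and
\[
\dot I\,\dot v\ \ge\ g_1N\dot v^2+\frac{g_1\alpha}2\,\partial_te^{v^2}-g_1\beta N|v||\dot v|\ \ge\ \frac{g_1\alpha}2\,\partial_te^{v^2}-\frac{\beta^2}4\,vI .
\]
Hence \ref{H6} and \ref{H8} hold.

\medskip\noindent
\emph{FitzHugh--Nagumo kinetics of arbitrary growth.} Let $I=f(v)+w$ and $\dot w=k_1v-k_2w$, where $f\in C^1(\R)$ and $f'\ge-C$. Then $|w|+|\dot w|\le C(1+v^*)$, and \ref{H6}, \ref{H8} follow.

\subsection{Reduction to the membrane}

From now on $\ve\ge0$, unless a limit is taken, and $C$ does not depend on $\ve$. We use two trace inequalities of Adams and Maz'ya \cite{Ad}, \cite[Section 1.4]{Ma}. Let $\mathfrak m$ be a measure on $\R^3$ with $\mathfrak m(B_r)\le Kr^d$ for all balls. Then, for $\phi\in C_c^\infty(\R^3)$,
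\begin{equation}\label{eq:adams}
\|\phi\|_{L^{2d}(\mathfrak m)}\le C_dK^{\frac1{2d}}\|\nabla\phi\|_{L^2}\quad(1<d\le3),\qquad
\|\phi\|_{L^1(\mathfrak m)}\le CK\|\nabla\phi\|_{L^1}\quad(d=2).
\end{equation}
Since $\Omega$ is bounded, \ref{H1} gives $\mu_\ve(B_r)\le Cr^2$ for all $r$.

\begin{lemma}\label{lm:ineq}
For $\phi\in H^1(\Omega_j^\ve)$, $x_0\in\R^3$ and normalized $u\in\V_\ve$,
\begin{gather}
\|P_j^\ve\phi\|_{H^1(\Omega_j)}+\|\phi\|_4+\big\|\,|x-x_0|^{-1}\phi\big\|_{L^2(\Omega_j^\ve)}\le C\|\phi\|_{H^1(\Omega_j^\ve)},\label{eq:hardy}\\
\|u\|_{\V_\ve}^2\le C\big(a_\ve(u,u)+\|[u]\|_2^2\big).\label{eq:poinc}
\end{gather}
Moreover, let $\phi_\ve\rightharpoonup\phi$ in $H^1(\Omega_j)$, let $\|g_\ve\|_2\le C$, and let $g_\ve\mu_\ve$ converge weakly to $g\mu_0$. Then
\begin{equation}\label{eq:pair}
\int g_\ve\phi_\ve\,\dd\mu_\ve\to\int g\phi\,\dd\mu_0 .
\end{equation}
\end{lemma}

\begin{proof}
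Let $c$ be the mean of $P_j^\ve\phi$ over $\Omega_j$. The Poincar\'e inequality in $\Omega_j$ gives $\|P_j^\ve\phi-c\|_{H^1(\Omega_j)}\le C\|\nabla\phi\|_{L^2(\Omega_j^\ve)}$. Since $|\Omega_j^\ve|\ge1/C_0$, we have $|c|\le C\|\phi\|_{H^1(\Omega_j^\ve)}$. We extend further from $\Omega_j$ to $\R^3$ by a fixed operator that is bounded in $L^2$ and in $H^1$. Then \eqref{eq:hardy} follows from \eqref{eq:adams} with $d=2$ and Hardy's inequality.

The trace bound and $\mu_\ve(\Gamma_\ve)\ge1/C_0$ also give $|c|\le C(\|\nabla\phi\|_{L^2(\Omega_j^\ve)}+|\int\phi\,\dd\mu_\ve|)$. This proves \eqref{eq:poinc}.

Applied to a square, the second inequality in \eqref{eq:adams} yields $\|\phi\|_2^2\le C\|\phi\|_{L^2(\Omega_j)}\|\phi\|_{H^1(\Omega_j)}$. Since $\phi_\ve\to\phi$ in $L^2(\Omega_j)$, we may replace $\phi_\ve$ and $\phi$ in \eqref{eq:pair} by one smooth approximation of $\phi$, with an arbitrarily small error. For smooth functions \eqref{eq:pair} is the hypothesis.
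\end{proof}

For a function $z$ that is the jump of a pair in $\V_\ve$, let $E_\ve z$ be the normalized pair of least energy $a_\ve$ with jump $z$. By Lemma \ref{lm:ineq}, the form $q_\ve(z)=a_\ve(E_\ve z,E_\ve z)$ is closed. It is densely defined in $L^2(\mu_\ve)$, and so defines a self-adjoint operator $\LL_\ve\ge0$. This is the counterpart of the Dirichlet-to-Neumann operator in \cite{GMP}.

For $f\in L^2(0,T;L^2(\mu_\ve))$ and $q_\ve(z(0))<\infty$, the equation $\partial_tz+\LL_\ve z=f$ has a unique solution. It satisfies $E_\ve z\in C([0,T];\V_\ve)$ and
\begin{equation}\label{eq:maxreg}
\int_0^t\|\partial_\tau z\|_2^2\,\dd\tau+q_\ve(z(t))\le q_\ve(z(0))+\int_0^t\|f\|_2^2\,\dd\tau .
\end{equation}
We write
\[
\D_\ve f(t)=\int_0^tE_\ve e^{-(t-\tau)\LL_\ve}f(\tau)\,\dd\tau .
\]

Let $\Sigma=\{\lambda\in\mathbb C:|\lambda|\ge1,\ |\arg\lambda|\le3\pi/4\}$. For $\lambda\in\Sigma$ we have
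\begin{equation}\label{eq:sector}
|\alpha+\lambda\beta|\ge\tfrac13(\alpha+|\lambda|\beta),\qquad\alpha,\beta\ge0 .
\end{equation}
If $\langle s,(1,1)\rangle=0$, the Lax--Milgram lemma therefore gives a unique normalized solution of
\begin{equation}\label{eq:res}
a_\ve(u,\phi)+\lambda\int[u]\overline{[\phi]}\,\dd\mu_\ve=\int f\,\overline{[\phi]}\,\dd\mu_\ve+\langle s,\phi\rangle,\qquad\phi\in\V_\ve .
\end{equation}
For $s=0$ it equals $R_\ve(\lambda)f:=E_\ve(\lambda+\LL_\ve)^{-1}f$.

Finally, put $h_\ve=v_\ve^\ini-J_\ve^\ini$. Let $\psi_\ve(t)$ solve \eqref{eq:res} with $\lambda=1$, $f=h_\ve$ and $s=s^\ve(t)$. By \ref{H5}, $\psi_\ve(0)=u_\ve^\ini$. Subtracting the equation for $\psi_\ve$ from \eqref{eq:weak}, we see that \eqref{eq:weak} and the initial condition for $v_\ve$ are equivalent to
\begin{equation}\label{eq:mild}
u^\ve=\psi_\ve+\D_\ve\big(F_\ve-I(v_\ve,w_\ve)\big),\qquad F_\ve=[\psi_\ve]-h_\ve-\partial_t[\psi_\ve].
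\end{equation}

\section{Formal asymptotics}\label{sec:formal}

This section is motivation and is not used in the proofs. In a periodic tissue with cell $Y_i\cup\Gamma\cup Y_e$ of unit volume, the expansion
\[
u_j^\ve\sim u_j(t,x)+\ve\,\mathcal M^j(x/\ve)\cdot\nabla u_j(t,x)
\]
leads to a Neumann cell problem for $\mathcal M^j$ in each phase. One finds $M_j=\int_{Y_j}\sigma_j({\rm Id}+\nabla\mathcal M^j)\,\dd y$ and $\chi=|\Gamma|$. The leading term of $v_\ve$ does not oscillate. The equation for $w_\ve$ contains no space derivative, so $w_\ve$ keeps the oscillations of its initial value. The effective current is thus an average of history-dependent currents, as in \eqref{eq:macro}.

For constant tensors, the limit operator $\LL_0$ has the symbol
\[
\frac1\chi\,\frac{(M_ik\cdot k)(M_ek\cdot k)}{(M_i+M_e)k\cdot k}.
\]
This is a quadratic form only if $M_i$ and $M_e$ are proportional. Otherwise the semigroup does not preserve positivity.

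One may try to bound the Duhamel integral in \eqref{eq:mild} by smoothing from $L^2$. At the tissue scale the norm of $e^{-t\LL_0}$ from $L^2$ to $L^\infty$ is of order $t^{-3/4}$, which is integrable. Below the cell scale, however, $\LL_\ve$ behaves like $\ve^{-1}(-\Delta)^{1/2}$ on a surface. The norm is then of order $\ve^{1/2}t^{-1}$, which just fails to be integrable. We need a small gain over $L^2$ that is uniform in $\ve$ and does not use positivity.

\section{Homogenization}\label{sec:hom}

We first prove the smoothing estimate (Lemma \ref{lm:smooth}). We then show uniform convergence for the linear problems (Lemmas \ref{lm:ell} and \ref{lm:lin}), and pass to the nonlinear problem.

\subsection{A priori estimates}

The following local bound is proved in Appendix \ref{app}.

\begin{lemma}[Local boundedness]\label{lm:DG}
Let $0<\delta\le1/2$, and let $u\in\V_\ve$ be real with
\[
a_\ve(u,\phi)+\int(Q+g)[\phi]\,\dd\mu_\ve=\langle s,\phi\rangle,\qquad\phi\in\V_\ve .
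\]
Assume that $Q,g\in L^2(\mu_\ve)$, $Q[u]\ge0$, $\|s\|_\infty\le K$, and $\int_{B_r}|g|\,\dd\mu_\ve\le Kr^{1+\delta}$ for all balls. Then, for concentric balls $B_r\subset B_{2r}$ with $r\le1$,
\begin{equation}\label{eq:DG}
\max_j\|u_j\|_{L^\infty(\Omega_j^\ve\cap B_r)}\le C_\delta\Big(r^{-3/2}\sum_j\|u_j\|_{L^2(\Omega_j^\ve\cap B_{2r})}+Kr^\delta\Big).
\end{equation}
\end{lemma}

When $Q=0$, the lemma applies to complex solutions by taking real and imaginary parts. It then also applies to $(u_i-c_i,u_e-c_e)$ for any constants $c_i,c_e$.

The condition on $g$ will be verified by means of the weights
\[
\zeta(x)=(|x-x_0|+\ell)^{-\delta},\qquad x_0\in\overline\Omega,\quad0<\ell\le1 .
\]
We use the same weight in both phases, so that $[\zeta^2\phi]=\zeta^2[\phi]$.

\begin{lemma}\label{lm:weight}
There is $\delta_0\in(0,1/2]$, independent of $\ve$, such that for $0<\delta\le\delta_0$ and $\phi\in\V_\ve$,
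\begin{gather}
\sum_j\|\zeta\phi_j\|_{L^2(\Omega_j^\ve)}\le C\|\phi\|_{\V_\ve},\label{eq:w1}\\
\big|a_\ve(\phi,\zeta^2\phi)-a_\ve(\zeta\phi,\zeta\phi)\big|\le\tfrac16a_\ve(\zeta\phi,\zeta\phi)+C\|\phi\|_{\V_\ve}^2,\label{eq:w2}
\end{gather}
uniformly in $x_0$ and $\ell$. If $\|\zeta g\|_2\le K$ for all $x_0$ and $\ell$, then
\begin{equation}\label{eq:morrey}
\int_{B_r}|g|\,\dd\mu_\ve\le CKr^{1+\delta}\quad\text{for all balls }B_r .
\end{equation}
\end{lemma}

\begin{proof}
On the bounded set $\Omega_e$ we have $\zeta\le C|x-x_0|^{-1}$, so \eqref{eq:w1} follows from \eqref{eq:hardy}. Put $U=\zeta\phi_j$ and $b=\nabla\zeta/\zeta$. Then $|b|\le\delta|x-x_0|^{-1}$ and
\[
\sigma_j^\ve\nabla\phi_j\cdot\nabla(\zeta^2\overline{\phi_j})=\sigma_j^\ve(\nabla U-Ub)\cdot(\nabla\overline U+\overline Ub).
\]
By \eqref{eq:hardy}, $\|Ub\|_{L^2}\le C\delta\|U\|_{H^1(\Omega_j^\ve)}$. Hence the left-hand side of \eqref{eq:w2} is at most $C\delta\|\zeta\phi\|_{\V_\ve}^2$, with $C$ independent of $\delta$. For small $\delta$, this and \eqref{eq:w1} give \eqref{eq:w2}.

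Letting $\ell\to0$, we obtain $\int_{B_r(x_0)}|g|\,\dd\mu_\ve\le\mu_\ve(B_r(x_0))^{1/2}r^\delta K\le CKr^{1+\delta}$. Any ball meeting $\overline\Omega$ lies in a ball of twice the radius centred in $\overline\Omega$, so \eqref{eq:morrey} follows.
\end{proof}

We shall also use the De Giorgi--Nash theorem for the Neumann problem \cite{Ni}. In a bounded Lipschitz domain of $\R^3$, a weak solution with bounded elliptic coefficients and right-hand side in $L^2$ is continuous up to the boundary. For $\ve=0$ and bounded $s$, the solutions of \eqref{eq:res} therefore belong to $C(\overline{\Omega_i})\times C(\overline{\Omega_e})$.

\begin{lemma}[Uniform smoothing]\label{lm:smooth}
For each $p>2$ there are $\gamma\in(0,1)$ and $C$, independent of $\ve$, such that
\begin{align}
\|R_\ve(\lambda)f\|_\infty&\le C|\lambda|^{-\gamma}\|f\|_p,&&\lambda\in\Sigma,\label{eq:resest}\\
\|E_\ve e^{-t\LL_\ve}f\|_\infty&\le Ct^{\gamma-1}\|f\|_p,&&0<t\le T.\label{eq:semi}
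\end{align}
\end{lemma}

\begin{proof}
Let $\|f\|_p=1$, $u=R_\ve(\lambda)f$ and $z=[u]$. Testing \eqref{eq:res} with $u$ and using \eqref{eq:sector} and \eqref{eq:poinc}, we get
\begin{equation}\label{eq:energy}
|\lambda|\,\|z\|_2+|\lambda|^{1/2}\|u\|_{\V_\ve}\le C .
\end{equation}
Fix $\delta\le\delta_0$ with $\delta<1-2/p$. The bound $\mu_\ve(B_r)\le Cr^2$ gives $\int|x-x_0|^{-\beta}\,\dd\mu_\ve\le C$ for each $\beta<2$. By H\"older's inequality, $\|\zeta f\|_2\le C$.

Now test \eqref{eq:res} with $\zeta^2u$. By \eqref{eq:sector}, \eqref{eq:w2} and \eqref{eq:energy},
\[
\tfrac13\big(a_\ve(\zeta u,\zeta u)+|\lambda|\,\|\zeta z\|_2^2\big)\le\tfrac16a_\ve(\zeta u,\zeta u)+C|\lambda|^{-1}+C\|\zeta z\|_2 .
\]
Thus $|\lambda|\,\|\zeta z\|_2\le C$. The function $g=\lambda z-f$ therefore satisfies \eqref{eq:morrey} with a constant independent of $\lambda$ and $\ve$.

Since $a_\ve(u,\phi)+\int g\overline{[\phi]}\,\dd\mu_\ve=0$, Lemma \ref{lm:DG} and \eqref{eq:energy} give
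\[
\|u\|_\infty\le C\big(r^{-3/2}|\lambda|^{-1/2}+r^\delta\big),\qquad0<r\le1 .
\]
The choice $r=|\lambda|^{-1/(3+2\delta)}$ proves \eqref{eq:resest} with $\gamma=\delta/(3+2\delta)$.

By \eqref{eq:resest} and the resolvent identity, $R_\ve(\lambda)$ is continuous in $\lambda$ as an operator from $L^p$ to $L^\infty$. With $\partial\Sigma$ oriented upwards,
\begin{equation}\label{eq:contour}
E_\ve e^{-t\LL_\ve}f=\frac1{2\pi\mathrm i}\int_{\partial\Sigma}e^{\lambda t}R_\ve(\lambda)f\,\dd\lambda .
\end{equation}
The integral converges in $\V_\ve$ and in $L^\infty$. On the two rays, ${\rm Re}\,\lambda=-|\lambda|/\sqrt2$. Inserting \eqref{eq:resest} gives \eqref{eq:semi}.
\end{proof}

By \eqref{eq:contour}, the operator in \eqref{eq:semi} is norm-continuous in $t>0$. Hence, for bounded $f$, the function $\D_\ve f$ is continuous in time with values in $L^\infty$. For $\ve=0$ it is also continuous in $x$. In the norms $\|f\|_{(\kappa)}=\operatorname{ess\,sup}_te^{-\kappa t}\|f(t)\|_\infty$, estimate \eqref{eq:semi} with $p=4$ gives
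\begin{equation}\label{eq:small}
\|\D_\ve f\|_{(\kappa)}\le C\kappa^{-\gamma}\|f\|_{(\kappa)},\qquad\kappa\ge1 .
\end{equation}
The same holds on every shorter time interval.

\subsection{Compactness}

\begin{lemma}\label{lm:ell}
Fix $\lambda\in\Sigma$. The solution of \eqref{eq:res} satisfies $\|u\|_\infty\le C_\lambda(\|f\|_\infty+\|s\|_\infty)$. Suppose that $f_\ve\rightharpoonup f_0$, and that the sources $s^\ve$, extended by zero, converge weakly-$*$ in $L^\infty$ to $s^0$. Then the corresponding solutions satisfy $\|u^\ve-u^0\|_\infty\to0$.
\end{lemma}

\begin{proof}
Let the data be bounded by $1$. Then $\|u^\ve\|_{\V_\ve}\le C_\lambda$, and by \eqref{eq:hardy} the function $g_\ve=\lambda[u^\ve]-f_\ve$ is bounded in $L^4(\mu_\ve)$. Hence $\int_{B_r}|g_\ve|\,\dd\mu_\ve\le C_\lambda r^{3/2}$. Lemma \ref{lm:DG} applies with $\delta=1/2$ and gives the first assertion.

Along a subsequence, $P_j^\ve u_j^\ve\rightharpoonup u_j$ in $H^1(\Omega_j)$. By \eqref{eq:pair}, $g_\ve\mu_\ve$ converges weakly to $(\lambda[u]-f_0)\mu_0$, and $u$ is normalized. The real part of $P_i^\ve u_i^\ve$ minimizes
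\[
\tfrac12a_i^\ve(\phi,\phi)+{\rm Re}\Big(\int g_\ve\phi\,\dd\mu_\ve-\int_{\Omega_i^\ve}s_i^\ve\phi\,\dd x\Big)
\]
over real $\phi\in H^1(\Omega_i)$. By \eqref{eq:pair}, the linear terms converge along every weakly convergent sequence. Thus, by \ref{H2}, ${\rm Re}\,u_i$ minimizes the limit functional. The same argument applies to the imaginary part and to the phase $e$. Consequently $u=u^0$, the whole sequence converges, and $\|u_j^\ve-u_j^0\|_{L^2(\Omega_j^\ve)}\to0$.

Let $\varpi$ be a modulus of continuity of $u_i^0$ and $u_e^0$. In each ball we apply \eqref{eq:DG} to $(u_i^\ve-c_i,u_e^\ve-c_e)$, where $c_j$ is a value of $u_j^0$ in $B_{2r}$. This gives
\[
\|u^\ve-u^0\|_\infty\le C_\lambda\Big(r^{-3/2}\sum_j\|u_j^\ve-u_j^0\|_{L^2(\Omega_j^\ve)}+\varpi(4r)+r^{1/2}\Big).
\]
We let first $\ve\to0$ and then $r\to0$.
\end{proof}

\begin{lemma}\label{lm:lin}
The functions $\psi_\ve$ and $F_\ve$ in \eqref{eq:mild} are bounded uniformly in $\ve$. If $f_\ve\rightharpoonup f_0$ in space and time, then
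\[
\max_{0\le t\le T}\big\|(\psi_\ve+\D_\ve(F_\ve-f_\ve))(t)-(\psi_0+\D_0(F_0-f_0))(t)\big\|_\infty\to0 .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lm:ell}, linearity and \ref{H4}, the functions $\psi_\ve$ are uniformly bounded and uniformly Lipschitz in time with values in $L^\infty$. Hence $F_\ve$ is bounded. Since $s^\ve(t)$ converges weakly-$*$ for each $t$, the same lemma gives $\psi_\ve\to\psi_0$ uniformly. In particular $[\psi_0(0)]=v^\ini$. Integration by parts in time shows that $F_\ve\rightharpoonup F_0$.

It remains to treat $\D_\ve g_\ve$, where $g_\ve=F_\ve-f_\ve\rightharpoonup g_0$. Let $t_\ve\to t_0$. By \eqref{eq:contour} and Fubini's theorem,
\[
\D_\ve g_\ve(t_\ve)=\frac1{2\pi\mathrm i}\int_{\partial\Sigma}R_\ve(\lambda)\Phi_\ve(\lambda)\,\dd\lambda,\qquad
\Phi_\ve(\lambda)=\int_0^{t_\ve}e^{\lambda(t_\ve-\tau)}g_\ve(\tau)\,\dd\tau .
\]
For each $\lambda$ we have $\Phi_\ve(\lambda)\rightharpoonup\Phi_0(\lambda)$. By Lemma \ref{lm:ell}, the integrands converge in the maximum norm. On $\partial\Sigma$ we have $\|\Phi_\ve(\lambda)\|_\infty\le C/|\lambda|$, so by \eqref{eq:resest} they are dominated by $C|\lambda|^{-1-\gamma}$. Thus $\|\D_\ve g_\ve(t_\ve)-\D_0g_0(t_0)\|_\infty\to0$. Since $\D_0g_0$ is continuous in time, the convergence is uniform on $[0,T]$.
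\end{proof}

\subsection{Proof of the homogenization result}\label{sec:proof}

We prove Theorem \ref{th:main} in three steps.

\medskip\noindent
\emph{Step 1. Truncated problems.} Let $\mathcal K\subset\R\times\mathcal O$ be compact. Choose bounded, globally Lipschitz functions $\widetilde I,\widetilde G$ on $\R^{1+m}$ that agree with $I,G$ in a neighbourhood of $\mathcal K$. For $\xi\in C([0,T])$, let $\mathcal W[\xi,\omega]$ solve $\dot w=\widetilde G(\xi,w)$, $w(0)=\omega$. Put $\mathcal I[\xi,\omega]=\widetilde I(\xi,\mathcal W[\xi,\omega])$. By Gr\"onwall's inequality,
\begin{equation}\label{eq:lip}
|\mathcal W[\xi,\omega]-\mathcal W[\xi',\omega]|+|\mathcal I[\xi,\omega]-\mathcal I[\xi',\omega]|\le C(\xi-\xi')^* .
\end{equation}
By \eqref{eq:mild}, the truncated problem for $\ve>0$ is
\[
u^\ve=\psi_\ve+\D_\ve\big(F_\ve-\mathcal I[v_\ve,w_\ve^\ini]\big),\qquad v_\ve=[u^\ve].
\]
For $\ve=0$ the last term is replaced by $\overline I=\int\mathcal I[v,\omega]\,\nu_x(\dd\omega)$. By \eqref{eq:small} and \eqref{eq:lip}, the right-hand side is a contraction in $\|\cdot\|_{(\kappa)}$, for a large $\kappa$ independent of $\ve$. It acts on pairs that are continuous in time with values in $L^\infty$, and for $\ve=0$ on continuous pairs. Each truncated problem therefore has a unique solution on $[0,T]$.

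\medskip\noindent
\emph{Step 2. Convergence for the truncated problems.} Let $u$, $v=[u]$ be the solution for $\ve=0$, and set
\[
f_\ve(t,x)=\mathcal I[v(\cdot,x),w_\ve^\ini(x)](t),\qquad x\in\Gamma_\ve .
\]
The function $(t,x,\omega)\mapsto\mathcal I[v(\cdot,x),\omega](t)$ is continuous, so \ref{H4} gives $f_\ve\rightharpoonup\overline I$. By Lemma \ref{lm:lin}, the pair $\widehat u^\ve=\psi_\ve+\D_\ve(F_\ve-f_\ve)$ converges uniformly to $u$. On the other hand, $u^\ve-\widehat u^\ve=\D_\ve(f_\ve-\mathcal I[v_\ve,w_\ve^\ini])$. By \eqref{eq:small} and \eqref{eq:lip},
\[
\|u^\ve-u\|_{(\kappa)}\le\|\widehat u^\ve-u\|_{(\kappa)}+C\kappa^{-\gamma}\|u^\ve-u\|_{(\kappa)} .
\]
For large $\kappa$ the last term is absorbed. Together with \eqref{eq:lip}, this proves \eqref{eq:conv} for the truncated problems.

\medskip\noindent
\emph{Step 3. Removal of the truncation.} For (i), let $\mathcal K$ contain the initial values. The truncated solution is continuous in time in the maximum norm, so it solves the original problem for a short time. Any two bounded solutions solve a common truncated problem, and therefore coincide.

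For (ii), let $\mathcal K$ be the range of $(v,W)$. Then the macroscopic solution solves the truncated problem. By Step 2, for small $\ve$ the truncated microscopic solution stays in a compact neighbourhood of $\mathcal K$ on which the truncation is inactive. It is thus a bounded solution of \eqref{eq:micro}, and \eqref{eq:conv} holds.

For (iii), let $\mathcal K$ contain the values of all the microscopic solutions, and let $(v,W)$ solve the truncated macroscopic problem. By Step 2, the distance from $(v(t,x),W(t,x,w_\ve^\ini(x)))$ to $\mathcal K$ tends to zero, uniformly on $\Gamma_\ve$. By \ref{H4} and continuity, $(v,W)\in\mathcal K$ on $[0,T]\times\operatorname{supp}\nu$. Hence the truncation is inactive. Theorem \ref{th:main} is proved. \qed

\section{Global bounds along the solutions}\label{sec:global}

In this section we prove Theorem \ref{th:global}. Fix a large $R$, and truncate as in Section \ref{sec:proof} with $\mathcal K=[-R,R]\times K_R$. Let $[0,T_R]\subset[0,T]$ be the largest interval on which $\|v_\ve(t)\|_\infty\le R$. By \ref{H6}, the truncation is inactive there.

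It suffices to show that $\|v_\ve\|_\infty\le R_0$ on $[0,T_R]$, with $R_0$ independent of $R$ and of $\ve\ge0$. Indeed, for $R>R_0$ continuity then gives $T_R=T$, and part (i) follows from Theorem \ref{th:main}.

The inequalities in \ref{H7} and \ref{H8} are preserved by averaging over $\nu_x$. We may therefore treat $\ve>0$ and $\ve=0$ together. We drop the index $\ve$ from the solution and write $I$ for the current along it.

\subsection{Currents of linear growth}

Under \ref{H7}, formula \eqref{eq:mild}, Lemma \ref{lm:lin} and \eqref{eq:small} give, on $[0,T_R]$,
\[
\|v\|_{(\kappa)}\le C+C\kappa^{-\gamma}\big(1+\|v\|_{(\kappa)}\big).
\]
The constants do not depend on $R$. A large $\kappa$ yields the required bound.

\subsection{Currents that are monotone along the solutions}

Assume \ref{H8}. We first estimate $\partial_tv$ in the weighted spaces, and then use the sign of the current in Lemma \ref{lm:DG}.

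On $[0,T_R]$ the solution is bounded, so $I\in H^1(0,T_R;L^2(\mu_\ve))$. Consider the linear problem obtained by differentiating \eqref{eq:weak} in time, with the data $\partial_tI$, $\partial_ts$ and the initial jump $J^\ini-I(0)$. By Lions' theorem for coercive forms, it has a normalized solution $U\in L^2(0,T_R;\V_\ve)$ with $[U]\in C([0,T_R];L^2(\mu_\ve))$. By \ref{H5}, the pair $u^\ini+\int_0^tU$ solves the same linear problem as $u$. Hence $U=\partial_tu$. The initial value $\partial_tv(0)$ is bounded independently of $\ve$ and $R$.

Take $\delta=\delta_0$ and $\varrho=\zeta^2+\Lambda$, where $\Lambda\ge1$ is a constant. Let $\phi$ be real and normalized, and let $s$ be bounded. Lemma \ref{lm:weight} gives
\[
a_\ve(\phi,\zeta^2\phi)\ge-C\|\phi\|_{\V_\ve}^2,\qquad|\langle s,\varrho\phi\rangle|\le C\Lambda\|\phi\|_{\V_\ve}.
\]
By \eqref{eq:poinc}, we can fix $\Lambda$ so large that
\begin{equation}\label{eq:garding}
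a_\ve(\phi,\varrho\phi)-\langle s,\varrho\phi\rangle\ge\|\phi\|_{\V_\ve}^2-C\big(1+\|[\phi]\|_2^2\big).
\end{equation}
We test the differentiated equation with $\varrho\,\partial_tu$ and \eqref{eq:weak} with $C_1\varrho u$. Adding and using \eqref{eq:garding}, we obtain
\begin{multline*}
\frac12\int\varrho\big(|\partial_\tau v|^2+C_1v^2\big)\,\dd\mu_\ve\Big|_0^t+\int_0^t\|\partial_\tau u\|_{\V_\ve}^2\,\dd\tau
+\int\varrho\int_0^t\big(\partial_\tau I\,\partial_\tau v+C_1vI\big)\,\dd\tau\,\dd\mu_\ve\\
\le C+C\int_0^t\big(\|\partial_\tau v\|_2^2+\|v\|_2^2\big)\,\dd\tau .
\end{multline*}
The weight does not depend on time, so \ref{H8} applies to the inner integral at each point of the membrane. Moreover, $\int\varrho\,\dd\mu_\ve\le C$ and $(v^*)^2\le C+2T\int_0^t|\partial_\tau v|^2\,\dd\tau$. Gr\"onwall's inequality now gives
\begin{equation}\label{eq:timeder}
\|\zeta\,\partial_tv(t)\|_2+\|\zeta\,v^*(t)\|_2+\|u(t)\|_{\V_\ve}\le C,\qquad0\le t\le T_R,
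\end{equation}
uniformly in $x_0$, $\ell$, $\ve$ and $R$.

Put $Q=I$ where $vI\ge0$, and $Q=0$ elsewhere. By \ref{H8}, $|I-Q|\le C(1+v^*)$. By \eqref{eq:timeder}, the function $g=\partial_tv+I-Q$ therefore satisfies \eqref{eq:morrey}. We apply Lemma \ref{lm:DG} with $r=1$ to \eqref{eq:weak} and obtain $\|u(t)\|_\infty\le C$. This proves part (i).

\begin{remark}
These bounds use none of the convergence assumptions. For fixed $\ve$ they give global existence and uniqueness of bounded solutions for a single Lipschitz cell, with measurable conductivities and data as in \ref{H4}, \ref{H5}. This applies in particular to the Neu--Krassowska model without cut-off.
\end{remark}

\subsection{Initial data of finite energy}

We turn to part (ii). Let $\widehat u$, $\widehat v$ be the bounded solution with the unperturbed data, so that $|\widehat v|\le R_0$. For every continuous path $e$ we claim that
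\begin{equation}\label{eq:along}
|I_{\widehat v+e}-I_{\widehat v}|\le Ce^* .
\end{equation}
If $e^*(t)\le1$, both solutions of the ordinary differential equation stay in $K_{R_0+1}$ up to time $t$, and \eqref{eq:along} follows as in \eqref{eq:lip}. If $e^*(t)>1$, it follows from \ref{H7}. Thus the current is Lipschitz along the bounded solution, whatever the growth of the gating rates.

Put $r_\ve=[\rho_\ve]$. Then $q_\ve(r_\ve)+\|r_\ve\|_4\le C$. A solution with the perturbed data is $u=\widehat u+E_\ve e$, where
\begin{equation}\label{eq:pert}
\partial_te+\LL_\ve e=g:=I_{\widehat v}-I_{\widehat v+e},\qquad e(0)=r_\ve .
\end{equation}
Write $e=e_1+e_2$ with $e_1=e^{-t\LL_\ve}r_\ve$. We have $(e_1^*)^2\le r_\ve^2+2\int_0^t|e_1\partial_\tau e_1|\,\dd\tau$ and $e_2^*\le\int_0^t|\partial_\tau e_2|\,\dd\tau$. Hence \eqref{eq:maxreg} and \eqref{eq:along} give
\[
\|e_1^*(T)\|_2^2\le C\|r_\ve\|_2,\qquad\|e_2^*(t)\|_2^2\le C\int_0^t\|e^*\|_2^2\,\dd\tau .
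\]
By Gr\"onwall's inequality,
\begin{equation}\label{eq:estar}
\|e^*(T)\|_2^2\le C\|r_\ve\|_2\to0 .
\end{equation}

Existence follows from Schaefer's theorem in $L^2(\mu_\ve;C([0,T]))$. The map $e\mapsto g$ is continuous into $L^2(0,T;L^2(\mu_\ve))$, by \eqref{eq:along} and dominated convergence. The solution operator of the linear problem is compact into $L^2(0,T;L^2(\mu_\ve))$, by \eqref{eq:maxreg} and the Aubin--Lions lemma. It is then compact into $L^2(\mu_\ve;C([0,T]))$, because $(z^*)^2\le2\int_0^t|z\,\partial_\tau z|\,\dd\tau$ for the difference $z$ of two solutions. The bound \eqref{eq:estar} remains valid when $g$ and $r_\ve$ are multiplied by a number in $[0,1]$.

For any solution, \eqref{eq:maxreg} and Lemma \ref{lm:ineq} show that $\partial_te$ is bounded in $L^2(0,T;L^2(\mu_\ve))$ and $e$ in $L^\infty(0,T;L^4(\mu_\ve))$. From $(e^*)^3\le|r_\ve|^3+3\int_0^te^2|\partial_\tau e|\,\dd\tau$ we get $\|e^*(T)\|_3\le C$. Interpolation with \eqref{eq:estar} gives $\|e^*(T)\|_{5/2}\to0$. We apply \eqref{eq:semi} with $p=5/2$ to \eqref{eq:pert} and use \eqref{eq:along}:
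\[
\|u(t)-\widehat u(t)\|_\infty\le C\big(t^{\gamma-1}+1\big)\|e^*(T)\|_{5/2}.
\]
Together with \eqref{eq:conv} for $\widehat u$, this completes the proof of Theorem \ref{th:global}. \qed

\section*{Conclusions}

We have derived the bidomain equations from the cell-level model for arbitrary locally Lipschitz membrane kinetics, without periodicity. The effective conductivities are those of the two static problems, and the effective ionic current is an average over the states present on the membrane. The convergence is uniform, so it controls the voltage on every part of the membrane, and also the potential in the surrounding conductor. The proof combines the reduction to the membrane and the estimates along the solutions of \cite{GMP} with a smoothing estimate that is uniform in the cell size.

For the Hodgkin--Huxley, Luo--Rudy, FitzHugh--Nagumo and Neu--Krassowska kinetics the result holds on every time interval. For a general ionic model it holds for the lifespan of the bidomain solution, which we do not claim to be infinite. We have not addressed rates of convergence, which require quantitative information on the microstructure.

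\appendix
\section{Local boundedness}\label{app}

We prove Lemma \ref{lm:DG} by De Giorgi's iteration. We may assume $K>0$. By homogeneity, we may also assume that the bracket in \eqref{eq:DG} equals $1$, so that $Kr^\delta\le1$. On $B_{2r}$ define
\[
\mathfrak m_j=r^{-1}|g|\,\mu_\ve+r^{-3}\mathbf 1_{\Omega_j^\ve}\,\dd x .
\]
Then $\mathfrak m_j(B_\rho)\le C(\rho/r)^{1+\delta}$ for all balls, and $\mathfrak m_j$ has total mass at most $C$. Let $q=2+2\delta$. Extension to $\R^3$ and \eqref{eq:adams} with $d=1+\delta$ give
\begin{equation}\label{eq:sob}
\|\phi\|_{L^q(\mathfrak m_j)}^2\le Cr^{-1}\|\phi\|_{H^1(\Omega_j^\ve)}^2 .
\end{equation}
Below, $\int\cdot\,\dd\mathfrak m$ denotes the sum over $j$ of the integrals of the $j$th component with respect to $\mathfrak m_j$. Norms and level sets of pairs are understood in the same way.

Let $k\ge0$ and $z=((u_i-k)_+,(u_e-k)_+)$. Let $0\le\eta\le1$ be a Lipschitz cut-off function vanishing outside $B_{2r}$. The jump $[z]$ is zero or has the sign of $[u]$, so $Q[\eta^2z]\ge0$. Testing the equation with $\eta^2z$, we obtain
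\[
\|\eta z\|_{\V_\ve}^2\le C\sum_j\Big(\int_{\Omega_j^\ve}\big((\eta^2+|\nabla\eta|^2)z_j^2+K\eta^2z_j\big)\,\dd x+\int\eta^2z_j|g|\,\dd\mu_\ve\Big).
\]
Since $r\le1$ and $Kr^2\le1$, inequality \eqref{eq:sob} gives
\begin{equation}\label{eq:cacc}
\|\eta z\|_{L^q(\mathfrak m)}^2\le C\big(1+r^2\|\nabla\eta\|_{L^\infty}^2\big)\,r^{-3}\sum_j\int_{\Omega_j^\ve\cap\{\eta>0\}}z_j^2\,\dd x+C\int\eta^2z\,\dd\mathfrak m .
\end{equation}
First take $k=0$ and $\eta=1$ on $B_{3r/2}$. Then $\|\eta u_+\|_{L^q(\mathfrak m)}^2\le C+C\|\eta u_+\|_{L^q(\mathfrak m)}$, and hence $\int_{B_{3r/2}}u_+^2\,\dd\mathfrak m\le C$.

Next, for $k\ge1$, put
\[
r_n=r(1+2^{-n-1}),\qquad k_n=k(1-2^{-n}),\qquad Y_n=\int_{B_{r_n}}(u-k_n)_+^2\,\dd\mathfrak m .
\]
We have just shown that $Y_0\le C$. Where $u>k_{n+1}$, we have $u-k_n\ge2^{-n-1}k$. Therefore
\[
\mathfrak m\big(B_{r_n}\cap\{u>k_{n+1}\}\big)\le4^{n+1}k^{-2}Y_n,\qquad
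\int_{B_{r_n}}(u-k_{n+1})_+\,\dd\mathfrak m\le2^{n+1}Y_n .
\]
We use \eqref{eq:cacc} at the level $k_{n+1}$, with a cut-off between $B_{r_{n+1}}$ and $B_{r_n}$. With $\vartheta=1-2/q>0$, H\"older's inequality gives
\[
Y_{n+1}\le C4^nY_n\big(4^{n+1}k^{-2}Y_n\big)^\vartheta\le C16^nk^{-2\vartheta}Y_n^{1+\vartheta}.
\]
If $k$ exceeds a constant independent of $\ve$ and $r$, induction yields $Y_n\le16^{-n/\vartheta}Y_0$. Thus $u_j\le k$ almost everywhere in $\Omega_j^\ve\cap B_r$. The pair $-u$ satisfies the same hypotheses, and \eqref{eq:DG} follows. \qed

\end{document}
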